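\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{ex}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
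\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\col}[1]{\begin{psmallmatrix}#1\\1\end{psmallmatrix}}

\title[Group completion for split proto-exact categories]{Tor-unital rings and group completion for split proto-exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We measure the non-uniqueness of splittings in a split proto-exact category by a non-unital ring, and prove that the $Q$-construction agrees with group completion when this ring is Tor-unital. No weaker condition on the ring suffices. In particular, the Group Completion Theorem is false for general split proto-exact categories. Under the same condition we compute the Grothendieck--Witt space from the groupoid of symmetric forms. For uniquely split categories this removes the combinatorial and noetherian hypotheses of Eberhardt, Lorscheid and Young.
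\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The $K$-theory of a split exact category can be recovered from its direct sum: the space $\cK(\cA)$ given by the $Q$-construction is equivalent to the group completion $\cK^\oplus(\cA)$ of the groupoid of objects. This is Quillen's Group Completion Theorem \cite{Gr}. Its counterpart in Grothendieck--Witt theory is due to Schlichting \cite{S04,S17,S21}; see also Hebestreit and Steimle \cite{HS}. All of these results concern additive categories.

Eberhardt, Lorscheid and Young \cite{ELY} took up the non-additive problem, for proto-exact categories with an exact direct sum. They assume that each conflation has exactly one splitting. This is typical in $\F_1$-geometry and impossible in a non-zero exact category. For such categories they prove that $\cK(\cA)\simeq\cK^\oplus(\cA)$, and they prove the analogous statement for the hyperbolic part of Grothendieck--Witt theory \cite[Theorems 2.2 and 3.2]{ELY}. They determine the whole Grothendieck--Witt space when $\cA$ is also combinatorial and noetherian \cite[Theorem 3.11]{ELY}. A non-additive comparison in a different setting, that of assemblers, is given in \cite{KLMMS}.

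Group completion is therefore understood when splittings are as plentiful as possible and when they are as scarce as possible. One would expect it to work for every split proto-exact category. This is recorded as an unproved claim in \cite[\S 2.3]{ELY}, with a reference to \cite{CM}. We show that it is false, and we identify the hypothesis which explains both known cases. (The theorem stated in \cite{CM} concerns free modules over a pointed monoid, and is not affected.)

Call $f:V\to U$ a \emph{shear} if $U\oplus V$ has an endomorphism with matrix $\begin{psmallmatrix}1&f\\0&1\end{psmallmatrix}$. The shears $V\to U$ form a group, which permutes the splittings of a conflation simply transitively. When these groups are abelian, they assemble into a non-unital ring $I$, which we call a \emph{shear ring} of $\cA$. A ring $I$ is \emph{Tor-unital} if
\[
\Tor_i^{\Z\ltimes I}(\Z,\Z)=0\qquad\text{for all } i>0.
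\]
By a theorem of Suslin \cite{Su}, extending Suslin and Wodzicki \cite{SW}, this is the condition for $I$ to satisfy excision in $K$-theory. It holds for uniquely split categories, where $I=0$, and for split exact categories, where $I$ has local units.

\begin{thm}[Theorem \ref{thm:K}]\label{A}
If a split proto-exact category $\cA$ has a Tor-unital shear ring, then the canonical map $\kappa:\cK^\oplus(\cA)\to\cK(\cA)$ is a homotopy equivalence.
\end{thm}

As a condition on the shear ring, this is optimal.

\begin{thm}[Theorem \ref{thm:converse}]\label{B}
Every ring $I$ is a shear ring of a split proto-exact category $\cA_I$ for which $\kappa$ is a homotopy equivalence if and only if $I$ is Tor-unital.
\end{thm}

More precisely, $\kappa$ first fails to be bijective on homotopy groups in the degree of the first non-zero Tor group. The ring of order two with zero multiplication gives a category with finite morphism sets for which $\cK$ and $\cK^\oplus$ are not even abstractly homotopy equivalent. We do not claim that Tor-unitality is necessary for each individual category.

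Suppose next that $\cA$ has a duality. Write $\cS_h$ for the groupoid of symmetric forms and $\cL$ for the groupoid of symmetric forms with a chosen Lagrangian. One can forget the Lagrangian, or forget everything else. This gives maps $\cL\to\cS_h$ and $\cL\to\cK^\oplus(\cA)$.

\begin{thm}[Theorem \ref{thm:GW}]\label{C}
If a split proto-exact category with duality $\cA$ has a Tor-unital shear ring, then its Grothendieck--Witt space is the pushout of $E_\infty$-monoids
\[
\GW(\cA)\simeq\cK^\oplus(\cA)\otimes_{\cL}\cS_h .
\]
If $\cA$ is uniquely split, or exact, or if $2$ is invertible on the shear ring, then this is the localization $\cL^{-1}\cS_h$ of $\cS_h$ at the metabolic forms.
\end{thm}

For exact categories the localization is the full group completion, and we recover Schlichting's theorem for symmetric forms, with no assumption on $2$. For uniquely split categories we obtain $\GW(\cA)$ with no further hypothesis. The answer specializes to that of \cite{ELY} in the combinatorial noetherian case, and can be different otherwise (Example \ref{ex:euclid}). In general the pushout cannot be replaced by the localization (Example \ref{ex:two}).

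The proofs use Quillen's category of extensions \cite{Gr} and the comma categories of Charney and Lee \cite{CL}, as do those of \cite{ELY}. The main new step is Proposition \ref{prop:vanish}, which replaces the use of diagonal maps in Quillen's argument by dimension shifting. The link between Tor-unitality and the homology of affine groups comes from \cite{SW,Su}, and the invariant which proves Theorem \ref{B} is modelled on a map of Suslin. Section \ref{sec:GW} uses vanishing of stable homology with polynomial coefficients, an idea due in the additive case to Betley \cite{Be} and Scorichenko. Djament \cite{Dj} has developed it for linear and unitary congruence groups. We prove the statements that we need directly.

\subsubsection*{Conventions}
Categories are small, and rings need not be unital. We identify a groupoid with its classifying space and an abelian group with its Eilenberg--Mac Lane spectrum. Colimits of spaces and spectra are homotopy colimits. A spectrum is $j$-connective if $\pi_i=0$ for $i<j$.

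\section{Split proto-exact categories}

This section introduces shear rings and their modules.

\subsection{Shears}

We follow the terminology of \cite[\S 1.1]{ELY}. A \emph{proto-exact category} \cite[\S 2.4]{DK} has a zero object and two classes of morphisms, the inflations $\rightarrowtail$ and the deflations $\twoheadrightarrow$. Both classes contain the isomorphisms and are closed under composition. Each $0\to U$ is an inflation and each $U\to0$ is a deflation. A commutative square with inflations as rows and deflations as columns is cartesian exactly when it is cocartesian, and all diagrams $W\rightarrowtail X\twoheadleftarrow V$ and $W\twoheadleftarrow U\rightarrowtail V$ extend to such squares. Those with lower left corner $0$ are the \emph{conflations}.

An \emph{exact direct sum} is a symmetric monoidal structure $\oplus$ with unit $0$ which preserves inflations, deflations and these bicartesian squares. It provides inclusions $i_U$, projections $\pi_U$ and standard conflations $U\rightarrowtail U\oplus V\twoheadrightarrow V$. Two more axioms are imposed.
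\begin{itemize}[leftmargin=4em]
\item[(DS3)] A morphism from or to a direct sum is determined by its components.
\item[(DS4)] Given a conflation $U\xrightarrow{i}X\xrightarrow{\pi}V$ and a section $s$ of $\pi$, there is an isomorphism $U\oplus V\to X$ with components $i,s$. Given a retraction $r$ of $i$, there is an isomorphism $X\to U\oplus V$ with components $r,\pi$.
\end{itemize}
So a morphism between direct sums is determined by its matrix. We say that a matrix \emph{exists} if it comes from a morphism. A \emph{splitting} of a conflation is an isomorphism with the standard one which fixes the outer terms. We call $\cA$ \emph{split} if it has an exact direct sum and each conflation has a splitting, and \emph{uniquely split} if the splitting is unique.

\begin{Def}
A morphism $f:V\to U$ is a \emph{shear} if the endomorphism $e(f)=\begin{psmallmatrix}1&f\\0&1\end{psmallmatrix}$ of $U\oplus V$ exists. The set of shears is denoted by $N(V,U)$.
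\end{Def}

\begin{Lem}\label{lem:shear}
Let $\cA$ be a proto-exact category with exact direct sum.
\begin{enumerate}
\item A morphism $f$ is a shear if and only if the column $\col f$ exists, if and only if the row $(1\ f)$ exists. The rule $e(f)e(g)=e(f+g)$ makes $N(V,U)$ a group.
\item Composition with a fixed morphism, on either side, preserves shears and is a group homomorphism. The functor $N$ takes finite direct sums in either variable to products.
\item Suppose that the groups $N(V,U)$ are abelian. The upper unitriangular endomorphisms of $X_1\oplus X_2\oplus X_3$ form a group. Its elements and its product are
\[
[x,y,z]=\begin{psmallmatrix}1&x&z\\0&1&y\\0&0&1\end{psmallmatrix},\qquad
[x,y,z][x',y',z']=[x+x',\,y+y',\,z+z'+xy'],
\]
where $x,y,z$ are arbitrary shears.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Applied to a standard conflation, (DS4) turns the column or the row into an isomorphism with matrix $e(f)$. Hence the $e(f)$ are exactly the automorphisms $\phi$ with $\phi i_U=i_U$ and $\pi_V\phi=\pi_V$, and these form a group. Note that $f+g=(1\ f)\col g$.

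(ii) The identities $(h\oplus1)\col g=\col{hg}$ and $(1\ f)(1\oplus k)=(1\ fk)$ show that shears are preserved. If $(p\ q)$ exists and $q$ is a shear, then $(p\ q)=(1\ q)(p\oplus1)$. So for any shear $g$,
\begin{equation}\label{eq:col}
(p\ q)\col g=q+pg.
\end{equation}
Taking $(p\ q)=h(1\ f)$ gives $h(f+g)=hf+hg$. The identity $\col g k=(1\oplus k)\col{gk}$ gives $(f+g)k=fk+gk$. The map $N(V,U_1\oplus U_2)\to N(V,U_1)\times N(V,U_2)$ is injective by (DS3), and sends $i_{U_1}f_1+i_{U_2}f_2$ to $(f_1,f_2)$. The other variable is dual.

(iii) By (i), the entries above the diagonal are shears. By \eqref{eq:col}, right multiplication by an elementary shear matrix acts on unitriangular matrices by the usual column operation. Thus $[x,y,z]=[0,y,0][0,0,z][x,0,0]$ exists and is invertible, and the product formula follows.
\end{proof}

The splittings of a split conflation $U\rightarrowtail X\twoheadrightarrow V$ form a torsor under $N(V,U)$. Hence a split category is uniquely split exactly when $N=0$.

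\subsection{Shear rings}

\begin{Def}
Suppose that the groups $N(V,U)$ are abelian. Let $\cG$ be a set of objects such that every object is isomorphic to a finite direct sum of members of $\cG$. The corresponding \emph{shear ring} is
\[
I=\bigoplus_{U,V\in\cG}N(V,U).
\]
The product is composition where this is defined, and zero otherwise. Put $R=\Z\ltimes I$.
\end{Def}

From now on, $\cA$ is split and has a fixed shear ring $I$.

A \emph{module} is a functor $X$ from $\cA$ to abelian groups for which the inclusions induce isomorphisms $X(U)\oplus X(V)\cong X(U\oplus V)$. Each $N(V,-)$ is a module. For a shear $f$, the automorphism $e(f)$ acts on $X(U\oplus V)$ by $(x,y)\mapsto(x+fy,y)$. It follows that $\bigoplus_{U\in\cG}X(U)$ is a left $R$-module, which we also denote by $X$.

Call $X$ \emph{$j$-unitary} if $\Tor_i^R(\Z,X)=0$ for $i<j$, and \emph{unitary} if this holds for all $j$. Thus $X$ is unitary if and only if $I\otimes^{\mathbb L}_RX\to X$ is an equivalence. Call $I$ \emph{$j$-unital} if $\Tor_i^R(\Z,\Z)=0$ for $0<i\le j$. We have $\Tor_{i+1}^R(\Z,\Z)=\Tor_i^R(\Z,I)$ and $I=\bigoplus_{V\in\cG}N(V,-)$. So $I$ is $j$-unital if and only if all the modules $N(V,-)$ are $j$-unitary.

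\begin{ex}\label{ex:exact}
In a split exact category every morphism is a shear. The right $R$-module $I=\bigoplus_{U\in\cG}1_UR$ is projective, and $I\otimes_RX=X$ for each module $X$. Hence every module is unitary and $I$ is Tor-unital.
\end{ex}

\begin{ex}\label{ex:AI}
Let $I$ be any ring and $R=\Z\ltimes I$. The category $\cA_I$ has the integers $n\ge0$ as objects. A morphism $n\to m$ is an $m\times n$ matrix over $R$ whose reduction modulo $I$ is a partial permutation matrix, that is, a $0$--$1$ matrix with at most one $1$ in each row and column. Inflations and deflations are the arrows isomorphic to standard inclusions and projections.

An automorphism of $n$ extends to $n+k$. So every inflation is a standard one followed by an automorphism, and dually for deflations. Hence both classes are closed under composition. For the same reason, each diagram $W\rightarrowtail X\twoheadleftarrow V$ or $W\twoheadleftarrow U\rightarrowtail V$ is isomorphic to part of a square of standard maps
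\[
\begin{tikzcd}[row sep=small]
a+b\arrow[r,tail]\arrow[d,two heads]&a+b+c\arrow[d,two heads]\\
b\arrow[r,tail]&b+c.
\end{tikzcd}
\]
This square is bicartesian in $R$-modules. It is also bicartesian in $\cA_I$, because the maps supplied by the universal properties are submatrices of given ones. Thus $\cA_I$ is proto-exact, and all its conflations are standard up to isomorphism.

Block sum is an exact direct sum. Indeed, a column $\col f$ or a row $(1\ f)$ exists exactly when $f$ has entries in $I$, which gives (DS4). So $\cA_I$ is split, and its shear ring for $\cG=\{1\}$ is $I$. Each left $R$-module $X$ gives a module $n\mapsto X^n$. For $I=0$ we obtain finite-dimensional $\F_1$-vector spaces.
\end{ex}

\subsection{Duality}

As in \cite[\S 1.2]{ELY}, a \emph{duality} consists of a proto-exact monoidal functor $P:\cA^\op\to\cA$ and a monoidal isomorphism $\Theta:\mathrm{id}\to P^2$ with $P(\Theta_U)\Theta_{PU}=1$. A \emph{symmetric form} is an isomorphism $\psi_M:M\to PM$ with $P(\psi_M)\Theta_M=\psi_M$. A \emph{Lagrangian} is an inflation $i:U\rightarrowtail M$ which forms a conflation with $P(i)\psi_M$. A form which has a Lagrangian is \emph{metabolic}. The \emph{hyperbolic} form $H(U)$ is $U\oplus PU$ with $\psi_{H(U)}=\begin{psmallmatrix}0&1\\\Theta_U&0\end{psmallmatrix}$.

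Since $P$ transposes matrices, it preserves shears and their addition. Put $\Phi(U)=N(PU,U)$. This is a functor of $U$, by $f_*z=fzP(f)$, and it has a natural involution $z^*=\Theta_U^{-1}P(z)$. Define
\[
\Phi^\pm=\{z\mid z^*=\pm z\},\qquad \Phi_\pm=\{c\pm c^*\mid c\in\Phi\},\qquad Z^\pm=\Phi^\pm/\Phi_\pm .
\]
The involution exchanges the two off-diagonal summands of $\Phi(U\oplus V)$. Therefore $Z^+$ and $Z^-$ are modules. They are killed by $2$, and they vanish if multiplication by $2$ is bijective on $I$.

\section{Algebraic $K$-theory of split proto-exact categories}

We prove Theorems \ref{A} and \ref{B}. The tools developed here are used again in Section \ref{sec:GW}.

\subsection{Group completion}\label{sec:gc}

Let $\cM$ be a symmetric monoidal groupoid. We regard its group completion $\cM^\gp$ both as an $E_\infty$-group and as a connective spectrum. If $\cM$ acts on a space $\cX$, form the bar constructions
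\[
\cM^{-1}\cX=\cM^\gp\otimes_\cM\cX,\qquad \cX_{h\cM}=*\otimes_\cM\cX .
\]
In our cases these are the spaces of Quillen's categories $\cM^{-1}\cX$ and $\langle\cM,\cX\rangle$. We use the following standard facts \cite{Gr,MS}.
\begin{itemize}[leftmargin=3em]
\item[(G1)] $H_*(\cM^{-1}\cX)$ is the localization of $H_*(\cX)$ at $\pi_0\cM$.
\item[(G2)] $\cM^{-1}\cX\to\cX_{h\cM}$ is a principal $\cM^\gp$-fibration.
\end{itemize}

Choose a family of objects $m_\lambda$ which generate the monoid $\pi_0\cM$, each repeated infinitely often. For a finite set $S$ of indices, let $m_S$ be the sum of the corresponding objects. If $\cX$ is a groupoid and $x\in\cX$, we call $\colim_S\Aut(m_S\cdot x)$ the \emph{stable group} of $x$. By (G1), it has the homology of the component of $x$ in $\cM^{-1}\cX$. When $\cX=\cM$ we take $x=0$.

Write $\cS$ for the groupoid of objects of $\cA$, so that $\cK^\oplus(\cA)=\cS^\gp$. Given a family $U_\lambda$ in $\cS$ and a functor $X$ on $\cA$, put $X(U_\infty)=\colim_SX(U_S)$.

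\subsection{A vanishing theorem}

For a module $X$, let $\cS\ltimes X$ be the groupoid of pairs $(U,x)$ with $x\in X(U)$. It is symmetric monoidal under direct sum. For modules $X$ and $Y$, let $T_Y(X)$ be the cofibre of the split inclusion of spectra
\[
(\cS\ltimes Y)^\gp\longrightarrow(\cS\ltimes(Y\oplus X))^\gp .
\]
Sifted colimits of $E_\infty$-monoids are computed on underlying spaces, and group completion preserves colimits. Hence $T_Y$ preserves filtered colimits, and $|T_Y(X_\bullet)|\simeq T_Y(X)$ for each simplicial resolution $X_\bullet\to X$.

\begin{Prop}\label{prop:vanish}
If $I$ is $j$-unital and $X$ is $j$-unitary, then $T_Y(X)$ is $j$-connective for every module $Y$.
\end{Prop}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $j\ge1$. By induction, $T_Y(X)$ is $(j-1)$-connective.

Each $x\in X(V)$ defines a map of modules $N(V,-)\to X$, $f\mapsto fx$. We claim that it induces zero on $\pi_{j-1}T_Y$. Put $\cM=\cS\ltimes(Y\oplus N(V,-))$, and consider the two functors from $\cM$ to $\cS\ltimes(Y\oplus X)$ given by
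\[
\phi_0(U,y,f)=(U,y,0),\qquad\phi(U,y,f)=(U,y,fx).
\]
The shear matrix gives an isomorphism
\[
e(f):\phi_0(U,y,f)\oplus(V,0,x)\longrightarrow\phi(U,y,f)\oplus(V,0,x),
\]
natural in $(U,y,f)$. In the grouplike space $\Omega^\infty T_Y(X)$ we may cancel $(V,0,x)$, and there $\phi_0$ becomes constant. So $\cM\to\Omega^\infty T_Y(X)$ is null-homotopic as a map of spaces. By (G1), the $E_\infty$-map $\cM^\gp\to\Omega^\infty T_Y(X)$ induces the same ring homomorphism in homology as the zero map. Its target is $(j-1)$-connective, so it is zero on $\pi_{j-1}$ by the Hurewicz theorem. This proves the claim.

Since $X=IX$, the map
\[
F=\bigoplus_{V\in\cG,\ x\in X(V)}N(V,-)\longrightarrow X
\]
is surjective. Its restriction to any finite subsum is of the kind just considered, because $N(V,-)\oplus N(V',-)=N(V\oplus V',-)$. So it induces zero on $\pi_{j-1}T_Y$.

On the other hand, $F$ and $X$ are $j$-unitary, so the kernel $X'$ is $(j-1)$-unitary. The \v Cech nerve of $F\to X$ is a simplicial resolution of $X$ with terms $F\oplus(X')^n$. By induction, $T_Y$ takes all these terms to $(j-1)$-connective spectra. Therefore $\pi_{j-1}T_Y(F)\to\pi_{j-1}T_Y(X)$ is surjective, and its target is zero.
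\end{proof}

For a map of modules $\delta:X_1\to X_0$, let $\cS\ltimes[X_1\to X_0]$ be the following symmetric monoidal groupoid. It has the objects of $\cS\ltimes X_0$. A morphism $(U,x)\to(U',x')$ is a pair $(\alpha,a)$, where $\alpha:U\to U'$ is an isomorphism and $a\in X_1(U)$ satisfies $\alpha(x+\delta a)=x'$. This groupoid is the realization of $[n]\mapsto\cS\ltimes(X_0\oplus X_1^n)$. We abbreviate $[X\to0]$ to $BX$.

\begin{Cor}\label{cor:vanish}
\begin{enumerate}
\item Suppose that $I$ is $j$-unital and $X$ is $j$-unitary. Then $(\cS\ltimes BX)_{h\cS}$ is $j$-connected. If $G$ is the stable group of $\cS$, then $H_i(X(U_\infty)\rtimes G,G)=0$ for $i\le j$.
\item Suppose that $I$ is Tor-unital and $X$ is unitary. For any map $Y_1\oplus X\to Y_0$, the inclusion of $\cS\ltimes[Y_1\to Y_0]$ in $\cS\ltimes[Y_1\oplus X\to Y_0]$ is an equivalence after group completion.
\end{enumerate}
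\end{Cor}

\begin{proof}
The cofibre of the split inclusion $\cS^\gp\to(\cS\ltimes BX)^\gp$ is the realization of $[n]\mapsto T_0(X^n)$. The terms are $j$-connective and the zeroth one vanishes, so the cofibre is $(j+1)$-connective. Its infinite loop space is the connected $E_\infty$-monoid $(\cS\ltimes BX)_{h\cS}$. Since $X(U_\infty)\rtimes G$ is the stable group of $\cS\ltimes BX$, this proves (i). In (ii), the cofibre in simplicial degree $n$ is $T_{Y_0\oplus Y_1^n}(X^n)=0$.
\end{proof}

\subsection{The Group Completion Theorem}\label{sec:K}

The category $Q=Q(\cA)$ has the objects of $\cA$. A morphism $C'\to C$ is an isomorphism class of diagrams $C'\twoheadleftarrow D\rightarrowtail C$, and $\cK(\cA)=\Omega BQ$.

Let $\cE_C$ be the groupoid of deflations $X\twoheadrightarrow C$. A morphism of $Q$ as above gives a functor $\cE_C\to\cE_{C'}$, which sends $X$ to $X\times_CD\twoheadrightarrow C'$. These groupoids are the fibres of Quillen's fibred category $\cE\to Q$. This functor is symmetric monoidal, and $\cE_0=\cS$. The natural morphisms
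\[
(X\twoheadrightarrow C)\longrightarrow(X=X)\longleftarrow(0=0)
\]
show that $B\cE$ is contractible. We obtain an $E_\infty$-map from $\cS$ to the homotopy fibre $\Omega BQ$ of $B\cE\to BQ$. It sends $U$ to the usual loop formed by $0\rightarrowtail U$ and $U\twoheadrightarrow0$. Its extension to $\cS^\gp$ is the canonical map $\kappa:\cK^\oplus(\cA)\to\cK(\cA)$.

\begin{Thm}\label{thm:K}
If $I$ is $j$-unital, then $\kappa$ is bijective on $\pi_i$ for $i\le j$ and surjective on $\pi_{j+1}$. If $I$ is Tor-unital, then $\kappa$ is a homotopy equivalence.
\end{Thm}

\begin{proof}
Since $\cA$ is split, $U\mapsto(U\oplus C\twoheadrightarrow C)$ is an $\cS$-equivariant equivalence $\cS\ltimes BN(C,-)\to\cE_C$. By Corollary \ref{cor:vanish}(i), the space $O_C=(\cE_C)_{h\cS}$ is $j$-connected. Moreover $O_0$ is contractible.

We have $B\cE\simeq\colim_{Q^\op}\cE_C$, and orbits commute with colimits. So, up to sign, the delooping of $\kappa$ is the projection
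\[
*_{h\cS}\simeq(B\cE)_{h\cS}\simeq\colim_{Q^\op}O_C\longrightarrow BQ .
\]
Consider the spectral sequence of this colimit, with $E^2_{p,q}=H_p(Q^\op;H_q(O_C))$. The rows $0<q\le j$ vanish. Also $E^2_{0,j+1}=0$, because each $C$ maps to $0$ in $Q^\op$. Hence the projection is bijective on $H_i$ for $i\le j+1$ and surjective on $H_{j+2}$. It is a map of connected infinite loop spaces, so the same holds for homotopy groups by the relative Hurewicz theorem. Now take loops.
\end{proof}

\subsection{Linearization}

The next lemma passes between the homology of group extensions and homology with linear coefficients. It rests on the usual filtration of the bar construction.

\begin{Lem}\label{lem:linear}
Let $G$ be a group and $E$ a connective spectrum with $G$-action. For a spectrum $Y$ with $G$-action, put $h(Y)=(E\wedge Y)_{hG}$. Let $A$ denote a $G$-module.
\begin{enumerate}
\item Suppose that $h(\Sigma^\infty B(A^n))$ is $(j+1)$-connective for all $n$. Then $h(A)$ is $j$-connective, and the canonical map $\pi_{j+1}h(\Sigma^\infty BA)\to\pi_jh(A)$ is surjective.
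\item Suppose that $h(\Sigma^\infty BA)=0$ for all $A$ in a class closed under finite sums. Then $h(A_1\wedge\dots\wedge A_r)=0$ for all $A_1,\dots,A_r$ in this class and $r\ge1$.
\item Suppose that $h(A^{\wedge n})=0$ for all $n\ge1$. Then $E_{h\Gamma}\to E_{hG}$ is an equivalence for every extension $1\to A\to\Gamma\to G\to1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $J_k(A)=\Sigma^{-k}\Sigma^\infty B^kA$ for $k\ge1$. These spectra are connective, and their colimit is $J_\infty(A)=A$. The spectrum $\Sigma J_{k+1}(A)$ is the realization of $[n]\mapsto J_k(A^n)$, whose zeroth term vanishes.

(i) By induction on $k$, all the spectra $hJ_k(A^n)$ are $j$-connective and $\pi_jhJ_k(A)\to\pi_jhJ_{k+1}(A)$ is surjective. Pass to the colimit.

(ii) The same induction gives $hJ_k(A)=0$ for all $A$ in the class. A suspension of $J_k(A_1)\wedge\dots\wedge J_k(A_r)$ is a natural summand of $J_k(A_1\oplus\dots\oplus A_r)$. Pass to the colimit again.

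(iii) Write $J_k=J_k(A)$. Let $c\in[0,\infty]$ be maximal such that all the spectra $h(J_{k_1}\wedge\dots\wedge J_{k_r})$, for $r\ge1$ and $1\le k_l\le\infty$, are $c$-connective. The skeleton filtration shows that the cofibre of $J_k\to J_{k+1}$ is filtered with quotients $\Sigma^{(n-1)(k+1)}J_k^{\wedge n}$, for $n\ge2$. So if $c$ is finite, replacing a factor $J_k$ by $J_{k+1}$ does not change $\pi_ch$. We may then replace every factor by $A$, and $\pi_ch$ vanishes by hypothesis. This contradicts maximality. Hence $c=\infty$, and $h(J^{\wedge m})=0$ for $J=\Sigma^\infty BA$ and all $m\ge1$.

The \v Cech nerve of $\Gamma\to G$ is a simplicial resolution of $G$ with terms $A^n\rtimes\Gamma$. So for any spectrum $Y$ with $G$-action, the cofibre of $Y_{h\Gamma}\to Y_{hG}$ is filtered with quotients
\begin{equation}\label{eq:filt}
\Sigma^n(Y\wedge J^{\wedge n})_{h\Gamma},\qquad n\ge1 .
\end{equation}
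For $m\ge1$, let $t_m$ be maximal such that $(E\wedge J^{\wedge m})_{h\Gamma}$ is $t_m$-connective. Then $t_m\ge m$. Taking $Y=E\wedge J^{\wedge m}$, for which $Y_{hG}=0$, gives $t_m\ge\inf_{n>m}t_n$. Thus $\inf_{n\ge m}t_n$ is independent of $m$, and so is infinite. Finally, take $Y=E$ in \eqref{eq:filt}.
\end{proof}

\subsection{Necessity of Tor-unitality}

\begin{Thm}\label{thm:converse}
Let $I$ be a ring which is not Tor-unital, and let $d\ge1$ be minimal with $\Tor^R_d(\Z,\Z)\ne0$. Then $\pi_i\cK^\oplus(\cA_I)\to\pi_i\cK(\cA_I)$ is bijective for $i<d$. For $i=d$ it is surjective but not injective.
\end{Thm}

\begin{proof}
By Theorem \ref{thm:K}, only the last assertion remains. A map which is bijective on $\pi_i$ for $i\le d$ is bijective on $H_d$. So it suffices to show that $\kappa$ is not injective on $H_d$ of the base component. This group is $H_d(G)$, where $G=\bigcup_nG_n$ and $G_n=\Aut_{\cA_I}(n)$.

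The object $n+1\twoheadrightarrow1$ of $\cE_1$ has automorphism group $A_n=I^n\rtimes G_n$. The two morphisms $0\to1$ in $Q$ given by $1\twoheadrightarrow0$ and $0\rightarrowtail1$ induce the inclusion $\iota:A_n\to G_{n+1}\subset G$ and the projection $p:A_n\to G_n\subset G$. Both base changes are compatible with transport in the homotopy fibres of $B\cE\to BQ$. So their composites with $\kappa$ differ by a translation, and $\kappa_*\iota_*=\kappa_*p_*$. We will find $z\in H_d(A_n)$ with $\iota_*z\ne p_*z$.

\emph{Step 1: a map to Tor.} Let $X$ be a left $R$-module and let $\Gamma\to G_m$ be a homomorphism. The sum of coordinates $X^m\to X/IX$ is $\Gamma$-invariant. By the universal property of derived functors, it extends uniquely to a morphism of homological functors of $X$,
\[
\chi:H_*(\Gamma;X^m)\longrightarrow\Tor^R_*(\Z,X).
\]
By uniqueness, $\chi$ is compatible with change of group and with equivariant inclusions $X^m\subset X^{m+1}$. In particular it is defined on $H_*(G;X^\infty)$, where $X^\infty=\bigcup_mX^m$.

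\emph{Step 2: surjectivity.} Let $i<d$ and let $X$ be $i$-unitary. Apply Corollary \ref{cor:vanish}(i) to the modules $X^n$, and then Lemma \ref{lem:linear}(i) with $E$ the sphere spectrum. We find that $H_k(G;X^\infty)=0$ for $k<i$, and that
\[
\epsilon:H_{i+1}(X^\infty\rtimes G)\longrightarrow H_i(G;X^\infty)
\]
is surjective. Here $\epsilon$ is the cap product with the class of the crossed homomorphism $(x,g)\mapsto x$, followed by projection to $G$.

We show by induction on $i$ that $\chi:H_i(G;X^\infty)\to\Tor_i^R(\Z,X)$ is surjective too. This is clear for $i=0$. For $i>0$, let $X'$ be the kernel of the surjection $F=\bigoplus_{x\in X}I\to X$. Consider
\[
\begin{tikzcd}
H_i(G;X^\infty)\arrow[r]\arrow[d,"\chi"']&H_{i-1}(G;(X')^\infty)\arrow[d,"\chi"]\\
\Tor^R_i(\Z,X)\arrow[r]&\Tor^R_{i-1}(\Z,X').
\end{tikzcd}
\]
The top map is surjective because $F$ is $i$-unitary. The right map is surjective because $X'$ is $(i-1)$-unitary. The bottom map is injective because $F\to X$ factors through the free module $\bigoplus_xR$. So the left map is surjective.

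Take $X=I$ and $i=d-1$. Since $\Tor_{d-1}^R(\Z,I)\ne0$, there are $n$ and $z\in H_d(A_n)$ with $\chi\epsilon(z)\ne0$.

\emph{Step 3: an invariant.} A $\Gamma$-invariant vector $v\in\Z^m=(R/I)^m$ gives a homomorphism
\[
\rho_v:H_d(\Gamma)\xrightarrow{\ v\ }H_d(\Gamma;\Z^m)\xrightarrow{\ \chi\ }\Tor_d^R(\Z,\Z),
\]
which is additive in $v$. It vanishes if $v$ lifts to an invariant vector of $R^m$. Put $v_m=e_1+\dots+e_m$. As $G_m$ fixes $e_{m+1}\in R^{m+1}$, the maps $\rho_{v_m}$ on $H_d(G_m)$ are compatible. They define a homomorphism $\rho$ on $H_d(G)$.

The group $A_n$ fixes both $v_n$ and $e_{n+1}$ in $\Z^{n+1}$, and acts on $X^n\subset X^{n+1}$ through $G_n$. Hence
\[
\rho(\iota_*z)=\rho(p_*z)+\rho_{e_{n+1}}(z).
\]
The sequence $0\to I^{n+1}\to R^{n+1}\to\Z^{n+1}\to0$ contains the sequence of $A_n$-modules
\[
0\to I^n\to I^n\oplus\Z e_{n+1}\to\Z e_{n+1}\to0,
\]
whose extension class is that of $(x,g)\mapsto x$. As $\chi$ commutes with connecting maps, the image of $\rho_{e_{n+1}}(z)$ in $\Tor^R_{d-1}(\Z,I)$ is $\pm\chi\epsilon(z)\ne0$. Therefore $\iota_*z\ne p_*z$.
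\end{proof}

\begin{ex}\label{ex:finite}
Let $I=\Z/2$ with zero multiplication, so that $d=1$. Then $G_n=M_n(\Z/2)\rtimes\Sigma_n$, and $\pi_1\cK^\oplus(\cA_I)=G^{\mathrm{ab}}=(\Z/2)^3$. The three coordinates are the sign, the trace and the sum of the off-diagonal entries. By Theorem \ref{thm:converse}, $\pi_1\cK(\cA_I)$ has order at most $4$. So the two spaces are not homotopy equivalent.
\end{ex}

\section{Grothendieck--Witt theory of split proto-exact categories}\label{sec:GW}

In this section $\cA$ has a duality. We prove Theorem \ref{C} and then discuss its consequences and its limits.

\subsection{The hermitian $Q$-construction}

We recall the symmetric monoidal category $Q_h$ from \cite[\S 3.1]{ELY}. Its objects are the symmetric forms. A morphism $M\to W$ is a morphism $M\xleftarrow{\pi}D\xrightarrow{j}W$ of $Q$ which presents $M$ as an isotropic reduction of $W$. In particular, the square
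\begin{equation}\label{eq:Qh}
\begin{tikzcd}[column sep=large]
D\arrow[r,tail,"j"]\arrow[d,two heads,"\pi"']&W\arrow[d,two heads,"P(j)\psi_W"]\\
M\arrow[r,tail,"P(\pi)\psi_M"']&PD
\end{tikzcd}
\end{equation}
is bicartesian. The space $\GW(\cA)$ is the homotopy fibre of $BQ_h\to BQ$ over $0$. The direct sum version is $\GW^\oplus(\cA)=\cS_h^\gp$.

Let $\cF_M$ be the groupoid of morphisms $M\to W$ in $Q_h$, with isometries of $W$ under $M$ as arrows. These groupoids are the fibres of a symmetric monoidal fibred category $\cF\to Q_h$. The fibre $\cF_0=\cL$ is the groupoid of forms with a chosen Lagrangian. The functor $\cF\to\cS_h$ which remembers $W$ has the right adjoint $W\mapsto\mathrm{id}_W$, so $B\cF\simeq\cS_h$.

Remembering $\pi$ instead gives a symmetric monoidal functor $\cF\to\cE$ over $Q_h\to Q$. Since $B\cE$ is contractible, we obtain a commutative square of $E_\infty$-monoids
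\begin{equation}\label{eq:square}
\begin{tikzcd}
\cL\arrow[r]\arrow[d]&\cS_h\arrow[d]\\
\cK^\oplus(\cA)\arrow[r]&\GW(\cA).
\end{tikzcd}
\end{equation}
The left map sends a form to its Lagrangian. The bottom map is $\kappa$ followed by $\Omega BQ\to\GW(\cA)$.

\begin{Thm}\label{thm:GW}
Let $\cA$ be a split proto-exact category with duality which has a Tor-unital shear ring.
\begin{enumerate}
\item The square \eqref{eq:square} is a pushout: $\cK^\oplus(\cA)\otimes_\cL\cS_h\simeq\GW(\cA)$.
\item The map $\cL^{-1}\cS_h\to\GW(\cA)$ is an equivalence if and only if $\cL^\gp\to\cK^\oplus(\cA)$ is an equivalence.
\item Both maps in (ii) are equivalences if $Z^+$ and $Z^-$ are unitary. This holds if $\cA$ is uniquely split, if $\cA$ is exact, or if multiplication by $2$ is bijective on $I$.
\end{enumerate}
\end{Thm}

The proof takes up the next two subsections, in which $I$ is assumed to be Tor-unital.

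\subsection{The groupoids $\cF_M$}

Fix a symmetric form $M$. For shears $x:M\to U$ and $y:PU\to M$, put $x^*=\psi_M^{-1}P(x)$ and $y^*=\Theta_U^{-1}P(y)\psi_M$. Then $x^{**}=x$ and $(xy)^*=y^*x^*$. So $a\mapsto[aa^*]$ is a map of modules $N(M,-)\to Z^+$. Define
\[
\cB_M=\cS\ltimes[N(M,-)\to Z^+].
\]
For $z\in\Phi^+(U)$, let $L(U,z)$ be $U\oplus PU$ with the form $\psi_{H(U)}e(z)$ and the Lagrangian $U$. We regard $L(U,z)\oplus M$ as an object of $\cF_M$.

\begin{Lem}\label{lem:normal}
Every object of $\cF_M$ is isomorphic to some $L(U,z)\oplus M$. On these objects there is a full functor to $\cB_M$, compatible with the action of $\cL$, which sends $L(U,z)\oplus M$ to $(U,[z])$. Its kernel on automorphism groups is $\Phi^-(U)$, with conjugation acting through $\Aut(U)$.
\end{Lem}

\begin{proof}
Consider an object as in \eqref{eq:Qh}, and let $k:U\rightarrowtail D$ be the kernel of $\pi$. The bottom map of \eqref{eq:Qh} has cokernel $P(k)$. Since the square is cocartesian, $j$ and $P(jk)\psi_W$ form a conflation. Splitting this conflation and $U\rightarrowtail D\twoheadrightarrow M$, we write $D=U\oplus M$ and $W=U\oplus M\oplus PU$.

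The first row of $\psi_W$ is then $(0\ 0\ 1)$. By symmetry, its first column has entries $0,0,\Theta_U$. Its central entry is $\psi_M$ by \eqref{eq:Qh}. Hence $\psi_W=\psi_0g$, where $\psi_0$ is the form of $H(U)\oplus M$ and $g$ is unitriangular.

Put $g^\dagger=\psi_0^{-1}P(g)\psi_0$. In the notation of Lemma \ref{lem:shear}, $[x,y,z]^\dagger=[y^*,x^*,z^*]$. Symmetry of $\psi_W$ means that $g=[x,x^*,z]$ with $z=z^*$. Pulling back along a unitriangular $t=[a,b,c]$ replaces $g$ by $t^\dagger gt$, whose first coordinate is $b^*+x+a$. So we can arrange that $x=0$. This proves the first statement.

A morphism $L(U,z)\oplus M\to L(U',z')\oplus M$ in $\cF_M$ is an isometry which carries $D$ to $D'$ and induces the identity of $M$. It therefore has the form $(\alpha\oplus1\oplus P(\alpha)^{-1})[a,b,c]$ for an isomorphism $\alpha:U\to U'$. By Lemma \ref{lem:shear}(iii), such a map is an isometry if and only if
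\[
b=-a^*\qquad\text{and}\qquad z=\alpha_*^{-1}z'+c+c^*+aa^* .
\]
Send it to $(\alpha,a)$, which records its restriction to $D$. As $2Z^+=0$, this is a morphism of $\cB_M$, and every morphism arises in this way. The kernel consists of the $[0,0,c]$ with $c+c^*=0$. These are central in the unitriangular group, so conjugation acts on them through $\alpha$.
\end{proof}

Choose a family $L(U_\lambda,z_\lambda)$ in $\cL$ as in Section \ref{sec:gc}. Let $\Gamma_M$ be the stable group of $\mathrm{id}_M\in\cF_M$, and let $G_M$ be the stable group of $\cB_M$. Lemma \ref{lem:normal} gives an extension
\[
1\to\Phi^-(U_\infty)\to\Gamma_M\to G_M\to1 .
\]
We have $G_0\subset G_M$, and $\Gamma_0$ is the preimage of $G_0$ in $\Gamma_M$.

\begin{Lem}\label{lem:skew}
Let $E$ be a connective spectrum with $G_M$-action. Let $\mathfrak X$ be a class of modules, closed under finite sums, which contains $Z^+$, $Z^-$ and all unitary modules. Suppose that
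\[
(E\wedge\Sigma^\infty BX(U_\infty))_{hG_M}=0\qquad\text{for all }X\in\mathfrak X .
\]
Then $E_{h\Gamma_M}\to E_{hG_M}$ is an equivalence.
\end{Lem}

\begin{proof}
We evaluate all functors at $U_\infty$ without further mention, and write $h(Y)=(E\wedge Y)_{hG_M}$. Call a connective spectrum $Y$ with $G_M$-action \emph{good} if $h(Y\wedge X_1\wedge\dots\wedge X_r)=0$ for all $r\ge1$ and $X_l\in\mathfrak X$. The sphere spectrum is good by Lemma \ref{lem:linear}(ii). We claim that $h(Y\wedge\Phi^-)=0$ for each good $Y$.

For a unitary module $X$, the equivalence $I\otimes_R^{\mathbb L}X\simeq X$ splits into equivalences
\[
\Big(\bigoplus_{V\in\cG}N(V,U)\Big)\otimes_R^{\mathbb L}X\simeq X(U),
\]
first for $U\in\cG$, and then for all $U$ by additivity. Take $X=N(PU,-)$ and compute the derived tensor product by the bar construction in spectra. This expresses $\Phi(U)$, naturally in $U$, as the realization of a simplicial spectrum with terms $X_1(U)\wedge R^{\wedge n}\wedge X_2(U)$, where
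\[
X_1(U)=\bigoplus_{V\in\cG}N(V,U),\qquad X_2(U)=\bigoplus_{V\in\cG}N(PU,V)\cong\bigoplus_{V\in\cG}N(PV,U).
\]
Both $X_1$ and $X_2$ are unitary. Hence $h(Y\wedge\Phi)=0$. Also $h(Y\wedge Z^\pm)=0$, since $Z^\pm\in\mathfrak X$. The exact sequences
\[
0\to\Phi^\mp\to\Phi\to\Phi_\pm\to0,\qquad0\to\Phi_\pm\to\Phi^\pm\to Z^\pm\to0
\]
now give $h(Y\wedge\Phi^\pm)\simeq\Sigma h(Y\wedge\Phi^\mp)$. So the connective spectrum $h(Y\wedge\Phi^-)$ is equivalent to its double suspension, and must vanish. This proves the claim.

If $Y$ is good, then so is each $Y\wedge X_1\wedge\dots\wedge X_r$. The claim therefore shows that $Y\wedge\Phi^-$ is good. By induction, $h((\Phi^-)^{\wedge n})=0$ for all $n\ge1$, and Lemma \ref{lem:linear}(iii) applies.
\end{proof}

\subsection{The hermitian Group Completion Theorem}

\begin{Prop}\label{prop:contractible}
For every symmetric form $M$, the space $(\cF_M)_{h\cL}$ is contractible.
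\end{Prop}

\begin{proof}
Let $X$ be any module, mapped to $Z^+$ by zero. Since $N(M,-)$ is unitary, Corollary \ref{cor:vanish}(ii) shows that
\begin{equation}\label{eq:rel}
\cS\ltimes[X\to Z^+]\longrightarrow\cS\ltimes[X\oplus N(M,-)\to Z^+]
\end{equation}
is an equivalence after group completion. Thus the map of stable groups $X(U_\infty)\rtimes G_0\to X(U_\infty)\rtimes G_M$ is a homology isomorphism.

Let $E$ be the cofibre of the map from $\Sigma^\infty_+(G_M/G_0)$ to the sphere spectrum. Then $(E\wedge Y)_{hG_M}$ is the cofibre of $Y_{hG_0}\to Y_{hG_M}$. By the preceding paragraph, this vanishes for $Y=\Sigma^\infty_+BX(U_\infty)$. In particular $E_{hG_M}=0$, and Lemma \ref{lem:skew} applies with $\mathfrak X$ the class of all modules. We conclude that $E_{h\Gamma_M}=0$. As $\Gamma_M/\Gamma_0=G_M/G_0$, this says that $\Gamma_0\to\Gamma_M$ is a homology isomorphism.

The map $\cL^\gp\to\cL^{-1}\cF_M$ is bijective on components, by Lemma \ref{lem:normal} and the case $X=0$ of \eqref{eq:rel}. It is a homology isomorphism on the base component, and so on every component by equivariance. Passing to $\cL^\gp$-orbits shows that $(\cF_M)_{h\cL}$ has the homology of a point. It remains to show that its fundamental group is abelian.

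The bar construction joins each $x\in\cF_M$ to $L\oplus x$ by an edge, naturally in $L\in\cL$ and $x$, and compatibly with sums. A morphism $\gamma:L\oplus M\to L'\oplus M$ of $\cF_M$ therefore closes up to a loop $[\gamma]$ at $M$. By Lemma \ref{lem:normal}, these loops generate the fundamental group. The class $[\gamma]$ is multiplicative in $\gamma$, is unchanged by adding an object of $\cL$, and is trivial if $\gamma$ comes from a morphism of $\cL$.

Take two such morphisms $\gamma_l:L_l\oplus M\to L_l'\oplus M$, with images $(\alpha_l,a_l)$ in $\cB_M$. Extend them by identities and compose them in the two possible orders. This gives two morphisms
\[
L_1\oplus L_2\oplus M\longrightarrow L_1'\oplus L_2'\oplus M,
\]
both with image $(\alpha_1\oplus\alpha_2,(a_1,a_2))$. They differ by an element of $\Phi^-$, which comes from $\cL$. So $[\gamma_1]$ and $[\gamma_2]$ commute.
\end{proof}

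\begin{proof}[Proof of Theorem \ref{thm:GW}]
(i) By Theorem \ref{thm:K}, $\GW(\cA)\to BQ_h$ is a principal $\cK^\oplus(\cA)$-fibration. The map $\cK^\oplus(\cA)\otimes_\cL\cS_h\to\GW(\cA)$ is equivariant, so it suffices to prove that it is an equivalence on orbits. There it is the projection
\[
(\cS_h)_{h\cL}\simeq(B\cF)_{h\cL}\simeq\colim_{Q_h^\op}(\cF_M)_{h\cL}\longrightarrow BQ_h ,
\]
which is an equivalence by Proposition \ref{prop:contractible}.

(ii) By (G2) and (i), $\cL^{-1}\cS_h\to\GW(\cA)$ is a map of principal fibrations over $BQ_h$. On fibres it is $\cL^\gp\to\cK^\oplus(\cA)$.

(iii) Let $\mathfrak X$ be the class of unitary modules. By Corollary \ref{cor:vanish}(ii), $G_0\to X(U_\infty)\rtimes G_0$ is a homology isomorphism for $X\in\mathfrak X$. Lemma \ref{lem:skew}, with $M=0$ and $E$ the sphere spectrum, shows that $\Gamma_0\to G_0$ is a homology isomorphism. Since $\pi_0\cL=\pi_0\cB_0$, the map of infinite loop spaces $\cL^\gp\to\cB_0^\gp$ is an equivalence. Finally, $\cB_0=\cS\ltimes Z^+$, so $\cB_0^\gp\simeq\cS^\gp$ by Proposition \ref{prop:vanish}.

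In the first and third of the listed cases $Z^\pm=0$. The second case is Example \ref{ex:exact}.
\end{proof}

\subsection{Consequences and examples}

\begin{Cor}\label{cor:gp}
Under the hypotheses of Theorem \ref{thm:GW}(iii), $\GW^\oplus(\cA)$ is the group completion of $\GW(\cA)$. The map $\GW(\cA)\to\GW^\oplus(\cA)$ is an equivalence if and only if every symmetric form is an orthogonal summand of a metabolic form.
\end{Cor}

\begin{proof}
The group completion of $\cL^{-1}\cS_h$ is $\cS_h^\gp$. The monoid $\pi_0(\cL^{-1}\cS_h)$ is obtained from $\pi_0\cS_h$ by inverting the metabolic classes. It is a group exactly under the stated condition.
\end{proof}

In an exact category $\psi_M\oplus(-\psi_M)$ is metabolic. So Corollary \ref{cor:gp} contains the case of symmetric forms in Schlichting's theorem \cite{S21}.

\begin{Cor}\label{cor:unique}
For every uniquely split proto-exact category with duality,
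\[
\GW(\cA)\simeq\cS^{-1}\cS_h,
\]
where $\cS$ acts through the hyperbolic functor.
\end{Cor}

\begin{proof}
Here $N=0$, so $H:\cS\to\cL$ is an equivalence by Lemma \ref{lem:normal}.
\end{proof}

If $\cA$ is also combinatorial and noetherian, then $\cS_h$ is the product of the groupoid $\cS_I$ of isotropically simple forms and the groupoid $\cS_H$ of hyperbolic forms \cite[Lemma 3.10]{ELY}. Corollary \ref{cor:unique} then reads $\GW(\cA)\simeq\cS_I\times\cS_H^\gp$, which is the formula of \cite[Theorems 3.2 and 3.11]{ELY}. The next example shows that this product formula does not extend to all uniquely split categories.

\begin{ex}\label{ex:euclid}
Let $\cA$ be the category of finite-dimensional Euclidean spaces and linear maps of norm at most $1$. Take the isometric embeddings as inflations and their adjoints as deflations, with the orthogonal sum. The axioms are checked on standard squares, as in Example \ref{ex:AI}. A column $\col f$ has norm at most $1$ only if $f=0$, so $\cA$ is uniquely split. It is noetherian, and taking adjoints is a duality.

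A symmetric form is an orthogonal involution. Passing to eigenspaces identifies $\cS_h$ with $\cS\times\cS$ and $H$ with the diagonal. By Corollary \ref{cor:gp},
\[
\GW(\cA)\simeq\cK^\oplus(\cA)\times\cK^\oplus(\cA).
\]
Every component of this space has abelian fundamental group. This is not so for $\cS_I\times\cS_H^\gp$, because the identity form on $\mathbb R^2$ is isotropically simple with isometry group $O(2)$.
\end{ex}

The last two examples show that neither Tor-unitality nor the hypothesis on $Z^\pm$ can be omitted from Theorem \ref{thm:GW}(iii).

\begin{ex}
Give $\cA\times\cA^\op$ the duality which exchanges the factors. Then $Z^\pm=0$, every form is metabolic, and the groupoid of forms is the groupoid $\cS$ of $\cA$. The forgetful functor on $Q$-constructions is the diagonal of $Q(\cA)$. So the map in Theorem \ref{thm:GW}(ii) goes from $\cK^\oplus(\cA)$ to $\cK(\cA)$. For the category of Example \ref{ex:finite} it is not an equivalence.
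\end{ex}

\begin{ex}\label{ex:two}
Let $\Lambda=\F_2[t^{1/2^\infty}][y]$, with the involution which fixes all the $t^{1/2^n}$ and sends $y$ to $y+t$. The ideal generated by the $t^{1/2^n}$ is flat and idempotent, with quotient $\Lambda'=\F_2[y]$. Hence $\Tor_i^\Lambda(\Lambda',\Lambda')=0$ for $i>0$. The involution is trivial on $\Lambda'$. However, the fixed ring of $\Lambda$ is $\F_2[t^{1/2^\infty}][y^2+ty]$, whose image in $\Lambda'$ is only $\F_2[y^2]$.

Define a ring with involution by
\[
I=\begin{pmatrix}\Lambda&\Lambda'\\\Lambda'&\Lambda'\end{pmatrix},\qquad
\begin{pmatrix}a&b\\c&d\end{pmatrix}\begin{pmatrix}a'&b'\\c'&d'\end{pmatrix}=\begin{pmatrix}aa'&ab'\\ca'&cb'\end{pmatrix},
\]
the involution being conjugate transposition. For the idempotent $e=e_{11}$ we have $I\simeq Re\otimes^{\mathbb L}_\Lambda eI$ and $\Z\otimes_R^{\mathbb L}Re=0$. So $I$ is Tor-unital. Conjugate transposition of matrices is a duality on $\cA_I$.

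Let $\phi:I\to\F_2$ be the coefficient of $y$ in the lower right entry. Then $\phi(x+x^*)=0$ for all $x\in I$. If $s\in I$ is symmetric, the lower right entry of $xsx^*$ is $x_{21}^2s_{11}\in\F_2[y^2]$, so $\phi(xsx^*)=0$ as well. For $z\in\Phi^+(n)$, put $\nu(z)=\phi(vzv^*)$, where $v$ is the row $(1,\dots,1)$. Each $g\in G_n$ satisfies $vg\equiv v$ modulo $I$. The two identities for $\phi$ therefore give
\[
\nu(gzg^*+c+c^*)=\nu(z)\qquad\text{for all }c\in\Phi(n).
\]
By Lemma \ref{lem:normal}, $\nu$ defines a homomorphism $\pi_0\cL^\gp\to\F_2$. It separates $L(1,ye_{22})$ from $L(1,0)$, although these have the same Lagrangian. By Theorem \ref{thm:GW}(ii), the map $\cL^{-1}\cS_h\to\GW(\cA_I)$ is not an equivalence. The pushout description in Theorem \ref{thm:GW}(i) still applies.
\end{ex}

\end{document}
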